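\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\newcommand{\voters}{\mathcal{V}}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\SC}{\mathsf{SC}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\title{Optimal Distortion in Online Voting for Every Electorate Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online voting, $m$ alternatives are presented one at a time to $n$ voters, and a rule can only keep its current winner or exchange it for the newcomer. We prove matching upper and lower bounds on distortion in this model.
\begin{itemize}
\item \textbf{Utilitarian Framework:} For all $n$ and $m$, the optimal distortion of a randomized online rule is $\Theta(\min\{n,\sqrt{m\log m}\})$. The best previous lower bound was the offline bound $\Omega(\sqrt m)$, and Ghasemi, Seddighin, and Seddighin asked whether $O(\sqrt m)$ is attainable online. It is not, and the Harmonic rule is asymptotically optimal as soon as $n\ge\sqrt{m\log m}$.
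\item \textbf{Metric Framework:} Fujii, Oh, and Sakaue recently showed that the optimal guarantees over all electorate sizes are $2+\sqrt5$ for deterministic rules and $3$ for randomized rules. We find the exact optimum for each $n\ge2$, with $m$ unrestricted. For deterministic rules it is $1+2\max_{1\le k<n}\min\{\frac{k}{n-k},\frac{n-1}{k}\}$, which is strictly below $2+\sqrt5$. For randomized rules it is $3-\frac2n$.
\end{itemize}
\end{abstract}

\section{Introduction}

A voting rule usually sees how the voters order the alternatives, but not how much they care about the differences. Distortion, introduced by Procaccia and Rosenschein~\cite{PR06}, measures what this costs. It is the worst-case ratio between the quality of the best alternative and that of the elected one, over all cardinal preferences that agree with the ballots.

Two families of cardinal preferences have received most of the attention. In the utilitarian framework, each voter divides one unit of utility among the alternatives. In the metric framework~\cite{ABP15}, the cost of an alternative to a voter is their distance in an unknown metric space. When the whole election is available at once, both are well understood. The optimal randomized utilitarian distortion is $\Theta(\sqrt m)$~\cite{BCHLPS15,EKPS24}. The optimal metric distortion is $3$ for deterministic rules~\cite{ABP15,GHS20}, and lies between $2.1126$~\cite{CR22} and $2.1248$~\cite{CFHRWY26} for randomized rules.

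\subsection{Online Voting}

Ghasemi, Seddighin, and Seddighin~\cite{GSS26}, and independently Fujii, Oh, and Sakaue~\cite{FOS26}, proposed an online version of the problem. The electorate is fixed and the alternatives arrive in an adversarial order. The rule holds one alternative at a time, and an alternative that it passes over or lets go is lost for good.

For deterministic rules in the utilitarian framework, Ghasemi et al.\ proved bounds of order $mn$ that match up to lower-order terms in their parameter range. They left three gaps. For randomized utilitarian rules they obtained $O(\sqrt{m\log m})$, against the offline lower bound $\Omega(\sqrt m)$. For deterministic metric rules they placed the optimum between $\sqrt{13}$ and $2+\sqrt5$. For randomized metric rules they obtained $3-2/n$, against the offline lower bound $2.1126$.

Fujii et al.\ closed the two metric gaps in the worst case over all electorate sizes, showing that the constants $2+\sqrt5$ and $3$ are optimal. Their paper concerns metric distortion only. To our knowledge, the utilitarian gap has remained open.

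\subsection{Our Results}

Our main result closes the utilitarian gap for all values of both parameters. Theorem~\ref{thm:util} shows that the optimal distortion of a randomized online rule is
\[
\Theta\bigl(\min\{n,\sqrt{m\log m}\}\bigr).
\]
The new part is the lower bound. Thus, for $n\ge\sqrt{m\log m}$, deciding online costs a factor of $\Theta(\sqrt{\log m})$ over the offline optimum. This answers the first open question of~\cite{GSS26}. It also settles a point left open there about stable lotteries: they cannot be chosen so as to make the offline rule of~\cite{EKPS24} regular (Corollary~\ref{cor:regular}).

In the metric framework, we determine the optimum for each fixed number $n\ge2$ of voters, when the number of alternatives is unrestricted. For deterministic rules (Theorem~\ref{thm:det}) it equals
\begin{equation}\label{eq:Delta}
\Delta_n=1+2\max_{1\le k\le n-1}\min\Bigl\{\frac{k}{n-k},\ \frac{n-1}{k}\Bigr\}.
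\end{equation}
This improves the upper bound $2+\sqrt5$ for every $n$. The first values are as follows.
\[
\begin{array}{c|ccccccccc}
n&2&3&4&5&6&7&8&9&10\\\hline
\Delta_n&3&3&3&11/3&7/2&11/3&19/5&11/3&4
\end{array}
\]
In particular, deterministic online rules can guarantee distortion $3$ if and only if there are at most four voters. For randomized rules (Theorem~\ref{thm:rand}) the optimum equals $3-2/n$, so Random Dictatorship is exactly optimal for every $n$.

Letting $n\to\infty$ in the two metric theorems recovers the constants of Fujii et al.~\cite{FOS26}, and those limiting statements are theirs. What we add is the exact dependence on $n$. Our comparison is with the bounds that they state, which are suprema over $n$. We have not compared Section~\ref{sec:metric} with their proofs for this model, and the lower-bound constructions may overlap.

\section{Further Related Work}

The Harmonic rule is due to Boutilier et al.~\cite{BCHLPS15}. Bhaskar, Dani, and Ghosh~\cite{BDG18} proved a lower bound of $\Omega(\sqrt{m\log m})$ for truthful ordinal mechanisms, a class that contains the Harmonic rule. Online rules need not be truthful, so their bound does not apply here. Our proof is in the same spirit in that it makes a rule divide its probability among logarithmically many scales of ranks. It then has to exclude rules that protect a neglected alternative by selecting others ranked above it, and this is where we use irrevocability.

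Our deterministic metric rule is the one of~\cite{GSS26}, which maintains a member of the weighted uncovered set of Munagala and Wang~\cite{MW19}. We replace its thresholds by integers that sum to $n+1$ and sharpen the analysis. The staggered rankings in our matching lower bound also appear in~\cite{FOS26}, in a lower bound for rules that see only the comparison between the incumbent and the newcomer. Long chains of nearly unanimous comparisons were used earlier by Kempe~\cite{Kempe20} against Ranked Pairs and the Schulze rule.

Fujii et al.\ also study adversaries that observe the random choices of the rule, which we do not consider. Online arrivals in committee elections are studied by Do et al.~\cite{DHLS22}.

\section{Preliminaries}

There is a set $\voters=\{v_1,\dots,v_n\}$ of voters, and there are $m\ge2$ alternatives. Each voter $v$ has a strict ranking $\succ_v$. We write $a\succeq_v b$ if $a\succ_v b$ or $a=b$, and we let $\voters_{a\succeq b}=\{v: a\succeq_v b\}$. Logarithms are in base $2$, and $[k]=\{1,\dots,k\}$.

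\paragraph{Online setting.}
We use the model of~\cite{GSS26}. The alternatives arrive in the order $a_1,\dots,a_m$, and the rule starts by holding $a_1$. At step $t\ge2$ it sees all rankings restricted to $a_1,\dots,a_t$, and it either keeps the alternative it holds or switches to $a_t$. The winner $W$ is the alternative held after step $m$. Our lower bounds allow the rule to know $n$ and $m$.

\paragraph{Utilitarian and metric frameworks.}
In the utilitarian framework, voter $v$ has utilities $u_v(a)\ge0$ that sum to $1$ over all $m$ alternatives, and $a\succ_v b$ implies $u_v(a)\ge u_v(b)$. We put $\SW(a)=\sum_v u_v(a)$. In the metric framework, voters and alternatives are located at (not necessarily distinct) points of a metric space, and $a\succ_v b$ implies $d(v,a)\le d(v,b)$. We put $\SC(a)=\sum_v d(v,a)$. As in~\cite{GSS26}, ties may be broken arbitrarily.

\paragraph{Distortion.}
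The distortion of a rule is the supremum of $\max_a\SW(a)/\E[\SW(W)]$, respectively $\E[\SC(W)]/\min_a\SC(a)$, over all instances with $n$ voters and $m$ alternatives. An instance includes the arrival order and is fixed independently of the random choices of the rule.

Our randomized lower bounds use only the following property of online rules.

\begin{observation}\label{obs:mono}
Fix a randomized online rule. The probability $p_t(a)$ that it holds $a$ after step $t$ is determined by the rankings of the first $t$ alternatives. If $a$ has arrived by step $t$, then $p_{t'}(a)\le p_t(a)$ for all $t'\ge t$.
\end{observation}

Indeed, holding $a$ at step $t'$ requires holding it at step $t$. We may therefore choose each arrival as a function of the probabilities $p_t$ so far. This does not involve the realized choices of the rule, so it produces a single fixed instance. If a construction ends before step $m$, we \emph{pad} it with alternatives that every voter ranks below all earlier ones.

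\section{Utilitarian Framework}

We prove the lower bound first and then combine it with known upper bounds.

The construction has two parts. We present a batch of alternatives in which every member is ranked high by enough voters to be a possible optimum. There are so many of them that the rule must give one, say $a$, too little probability. This alone is not fatal, since the rule can serve the supporters of $a$ through alternatives that they rank even higher. We therefore make those alternatives different for different supporters, so that serving them in this way takes a lot of probability. We then freeze the top of their rankings and repeat with the other voters. In the end the rule cannot afford to serve all the frozen groups, and it cannot go back to the neglected alternatives.

The batch is described by the next lemma. Its proof uses a Sidon set, that is, a set with distinct differences~\cite{ET41}; a crude one is enough.

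\begin{lemma}\label{lem:design}
Let $L\ge1$ and $q\ge6(L2^L)^3$ be integers, and let $B=\{0,\dots,L-1\}\times\Z_q$. Say that $(\ell,z)\in B$ has \emph{level} $\ell$. There is a family of $Lq$ ordered lists, each consisting of $2^L-1$ distinct elements of $B$, such that:
\begin{enumerate}
\item[(i)] an element of level $\ell$ appears in exactly $L2^\ell$ lists, always at a position $i$ with $2^\ell\le i<2^{\ell+1}$;
\item[(ii)] two distinct elements appear together in at most one list.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=L2^L$ and $s_k=k+2Kk^2$ for $k\in[K]$. These are distinct integers in $[1,3K^3]$, so they are distinct modulo $q$. We claim that for $k\ne l$, the residue of $s_k-s_l$ modulo $q$ determines $(k,l)$. Suppose that $s_k-s_l\equiv s_{k'}-s_{l'}\pmod q$. Both sides have absolute value less than $3K^3\le q/2$, so
\[
(k-l)+2K(k^2-l^2)=(k'-l')+2K(k'^2-l'^2).
\]
Since $|k-l|,|k'-l'|<K$, reducing modulo $2K$ gives $k-l=k'-l'$. This number is nonzero, so also $k+l=k'+l'$, and the claim follows.

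Assign to the pairs $(i,y)\in[2^L-1]\times[L]$ distinct members $s(i,y)$ of $\{s_1,\dots,s_K\}$. For each $(x,y)\in\Z_q\times[L]$, form the list whose $i$-th entry is
\[
\bigl(\lfloor\log i\rfloor,\ x+s(i,y)\bigr).
\]
The entries of a list are distinct because their second coordinates are.

The element $(\ell,z)$ can occur only at the $2^\ell$ positions $i$ with $\lfloor\log i\rfloor=\ell$. For each such $i$ and each $y$, it occurs there for exactly one $x$. This proves~(i). If $(\ell,z)$ and $(\ell',z')$ occur at positions $i\ne i'$ of list $(x,y)$, then $z-z'\equiv s(i,y)-s(i',y)$. By the claim this determines $i$ and $y$, and hence $x$. This proves~(ii).
\end{proof}

\begin{lemma}[Utilitarian, randomized, lower bound]\label{lem:util-lb}
Let $L\ge1$ and $q\ge6(L2^L)^3$ be integers. If $n\ge2Lq$ and $m\ge4Lq^2$, then every randomized online rule has utilitarian distortion at least $Lq/5$.
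\end{lemma}

\begin{proof}
Fix a rule and let $\mu=\lfloor n/(2Lq)\rfloor\ge1$, so that
\begin{equation}\label{eq:mu}
n/4\le \mu Lq\le n/2 .
\end{equation}

\paragraph{The profile.}
We proceed in rounds, during which some voters become \emph{retired}. Initially nobody is retired. As long as at most $n/2$ voters are retired, we perform another round. Round $j$ consists of three steps.
\begin{enumerate}
\item Take a fresh copy $B_j$ of the set $B$ of Lemma~\ref{lem:design}, with its $Lq$ lists. Choose $\mu Lq$ voters who are not retired, which is possible by~\eqref{eq:mu}. Call them the \emph{participants} of the round, and give each list to exactly $\mu$ of them.
\item The alternatives of $B_j$ arrive in any order. Each participant ranks her list at the top, in the order of the list, then the rest of $B_j$ in any order, and then all earlier alternatives. Every other voter ranks $B_j$, in any order, below all earlier alternatives.
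\item After the last of these arrivals, choose $b_j\in B_j$ that the rule holds with probability at most $1/|B_j|=1/(Lq)$. Let $\ell_j$ be its level, and let $S_j$ be the set of participants whose list contains $b_j$. Retire the voters of $S_j$.
\end{enumerate}
By Lemma~\ref{lem:design}(i) and~\eqref{eq:mu},
\begin{equation}\label{eq:Sj}
|S_j|=\mu L2^{\ell_j}\ge \mu L\ge\frac{n}{4q}.
\end{equation}
The sets $S_j$ are disjoint, so there are at most $2q+1\le3q$ rounds. They use at most $3Lq^2\le m$ alternatives. Pad the profile to $m$ alternatives.

\paragraph{A poorly served group.}
Let $P_j=\Pr[W\in B_j]$. We have $\sum_jP_j\le1$, and $\sum_j|S_j|>n/2$ because the rounds have ended. Hence some round $j$ satisfies
\begin{equation}\label{eq:Pj}
P_j\le\frac{2|S_j|}{n}.
\end{equation}
Fix this round, and write $b=b_j$, $\ell=\ell_j$, and $S=S_j$. By Observation~\ref{obs:mono}, $\Pr[W=b]\le1/(Lq)$.

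A retired voter places every later alternative at the bottom. So the final ranking of each $v\in S$ still begins with her list from round $j$. In particular, the rank $r_v$ of $b$ in that ranking satisfies $2^\ell\le r_v<2^{\ell+1}$.

\paragraph{The utilities.}
Each $v\in S$ has utility $1/r_v$ for each of her top $r_v$ alternatives, and $0$ for the others. Each voter outside $S$ has utility $1/m$ for every alternative. These utilities sum to one and agree with the rankings. Put $U=\sum_{v\in S}1/r_v$. Then, using~\eqref{eq:Sj},
\begin{equation}\label{eq:U}
\SW(b)\ge U\ge\frac{|S|}{2^{\ell+1}}=\frac{\mu L}{2}\ge\frac{n}{8q}.
\end{equation}
We split $\E[\SW(W)]$ into three contributions.
\begin{itemize}
\item The voters outside $S$ contribute at most $n/m$. By~\eqref{eq:U} and $m\ge4Lq^2$, this is at most $8qU/m\le2U/(Lq)$.
\item On the event $W=b$, the voters of $S$ receive $U$ in total. This contributes at most $U/(Lq)$.
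\item An alternative $b'\ne b$ has positive utility for a voter of $S$ only if $b'\in B_j$ and her list contains both $b$ and $b'$. By Lemma~\ref{lem:design}(ii) there are at most $\mu$ such voters, and each has utility at most $2^{-\ell}$ for $b'$. By~\eqref{eq:Pj}, \eqref{eq:U}, and~\eqref{eq:mu}, the contribution of $S$ on the event $W\ne b$ is therefore at most
\[
P_j\,\mu2^{-\ell}\le\frac{2\mu}{n}\cdot\frac{|S|}{2^{\ell}}\le\frac{4\mu}{n}\,U\le\frac{2U}{Lq}.
\]
\end{itemize}
Thus $\E[\SW(W)]\le5U/(Lq)\le5\,\SW(b)/(Lq)$.
\end{proof}

For the upper bound we recall two results. An offline randomized rule is \emph{regular} if adding an alternative, with the rankings of the others unchanged, never raises the probability of an existing alternative. Ghasemi et al.~\cite[Lemma~4]{GSS26} show that every regular, order-independent offline rule can be implemented online with the same outcome distribution. They apply this to the Harmonic rule~\cite{BCHLPS15} and obtain an online rule of utilitarian distortion $O(\sqrt{m\log m})$~\cite[Corollary~1]{GSS26}.

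\begin{theorem}[Utilitarian, randomized, adversarial order]\label{thm:util}
For all $n\ge1$ and $m\ge2$, the optimal utilitarian distortion of a randomized online rule is $\Theta(\min\{n,\sqrt{m\log m}\})$, with absolute implied constants.
\end{theorem}

\begin{proof}
Let $D=\min\{n,\sqrt{m\log m}\}$. Random Dictatorship draws a voter uniformly at the start and always holds her favorite alternative so far. Its expected welfare is at least $\frac1n\sum_v\max_a u_v(a)\ge\frac1n\max_a\SW(a)$, so its distortion is at most $n$. Together with the Harmonic rule, this gives the upper bound $O(D)$.

Distortion is always at least $1$, so for the lower bound we may assume that $D$ exceeds a large absolute constant. Set
\[
L=\Bigl\lfloor\frac{\log D}{4}\Bigr\rfloor\ge1,\qquad q=\Bigl\lfloor\frac{D}{8L}\Bigr\rfloor .
\]
For large $D$ we have $q\ge D/(16L)\ge6L^3D^{3/4}\ge6(L2^L)^3$. Also $n\ge D\ge2Lq$.

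It remains to check the condition on $m$. We have $D^2\le2m\log D$: this is clear if $D<\sqrt m$, and otherwise it follows from $D^2\le m\log m$ and $\log m\le2\log D$. Since $\log D<4(L+1)\le8L$, we get $D^2\le16mL$, and hence $4Lq^2\le D^2/(16L)\le m$. Lemma~\ref{lem:util-lb} now gives distortion at least $Lq/5\ge D/80$.
\end{proof}

The stable lottery rule of Ebadian et al.~\cite{EKPS24} has distortion $O(\sqrt m)$, whichever stable lottery it uses on each profile. Ghasemi et al.\ show that a careless choice violates regularity, and they note that a regular choice is not excluded. Combining their conversion with Theorem~\ref{thm:util} excludes it.

\begin{corollary}\label{cor:regular}
Every regular, order-independent offline rule has utilitarian distortion $\Omega(\min\{n,\sqrt{m\log m}\})$. In particular, no choice of stable lotteries makes the stable lottery rule regular on all profiles.
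\end{corollary}

\section{Metric Framework}\label{sec:metric}

We begin with deterministic rules. Fix $n\ge2$ and an integer $k$ with $1\le k\le n-1$.

\begin{definition}
An alternative $w$ \emph{reaches} an alternative $a$ if there is an alternative $b$, called a witness, with $|\voters_{w\succeq b}|\ge n-k$ and $|\voters_{b\succeq a}|\ge k+1$. The witness may equal $w$ or $a$.
\end{definition}

The two thresholds sum to $n+1$, so some voter belongs to both sets. This one voter accounts for the term $n-1$ in~\eqref{eq:Delta}.

\begin{lemma}\label{lem:reach}
If $w$ reaches $a$, then in every consistent metric
\[
\SC(w)\le\Bigl(1+2\max\Bigl\{\frac{k}{n-k},\frac{n-1}{k+1}\Bigr\}\Bigr)\SC(a).
\]
\end{lemma}

\begin{proof}
Let $b$ be a witness. Choose $X\subseteq\voters_{w\succeq b}$ of size $n-k$ and $Y\subseteq\voters_{b\succeq a}$ of size $k+1$, so that $X\cap Y\ne\emptyset$. Put $x=d(w,a)$ and $y=\min\{x,d(b,a)\}$. For a voter $v$, let $e_v=d(v,w)-d(v,a)$. The triangle inequality gives $e_v\le x$ for every $v$, as well as the following.
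\begin{itemize}
\item If $v\in X$, then $d(v,w)\le d(v,b)\le d(v,a)+d(b,a)$, so $e_v\le y$. Hence $2d(v,a)=d(v,a)+d(v,w)-e_v\ge x-y$.
\item If $v\in Y$, then $2d(v,a)\ge d(v,a)+d(v,b)\ge y$.
\item If $v\in X\cap Y$, then $e_v\le0$, so $2d(v,a)\ge x=(x-y)+y$.
\end{itemize}
Summing over the voters,
\begin{align*}
2\,\SC(a)&\ge(n-k)(x-y)+(k+1)y,\\
\SC(w)-\SC(a)&\le kx+(n-k-1)y=k(x-y)+(n-1)y .
\end{align*}
Since $x-y$ and $y$ are nonnegative, comparing coefficients proves the lemma.
\end{proof}

The rule is as follows. When $a_t$ arrives, keep the current winner if it reaches $a_t$ with a witness among $a_1,\dots,a_t$, and switch to $a_t$ otherwise.

\begin{lemma}[Metric, deterministic, upper bound]\label{lem:det-ub}
For a suitable $k$, depending only on $n$, this rule has distortion at most $\Delta_n$ for every $m$.
\end{lemma}

\begin{proof}
We show by induction that the current winner reaches every alternative seen so far, with witnesses among those alternatives. Every alternative reaches itself, which covers $t=1$. The claim is also clear when the winner $w$ is kept.

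Suppose that $w$ is replaced by $a_t$. Let $a$ be an earlier alternative, and let $b$ be an earlier witness that $w$ reaches $a$. Since $|\voters_{w\succeq b}|\ge n-k$ and $w$ does not reach $a_t$, we have $|\voters_{b\succeq a_t}|\le k$. Thus $|\voters_{a_t\succeq b}|\ge n-k$, and $b$ witnesses that $a_t$ reaches $a$. This completes the induction, so Lemma~\ref{lem:reach} bounds the distortion.

Write $\Delta_n=1+2\gamma$. Let $k$ be the largest integer in $[n-1]$ with $\frac{k}{n-k}\le\frac{n-1}{k}$; the integer $1$ has this property. Then $\frac{k}{n-k}\le\gamma$ by~\eqref{eq:Delta}. If $k<n-1$, then $\frac{n-1}{k+1}$ is the smaller of the two terms of~\eqref{eq:Delta} at $k+1$, so it is also at most $\gamma$. If $k=n-1$, then $\frac{n-1}{k+1}<1\le\frac{k}{n-k}\le\gamma$.
\end{proof}

For the lower bounds we use a standard criterion for a table of costs to come from a metric.

\begin{observation}\label{obs:metric}
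Nonnegative numbers $c(v,a)$ are the voter--alternative distances of some metric space provided that, for all voters $v,v'$ and all alternatives $a\ne a'$,
\begin{equation}\label{eq:quad}
c(v,a)\le c(v,a')+c(v',a')+c(v',a).
\end{equation}
\end{observation}

\begin{proof}
Take shortest-path distances in the complete bipartite graph with edge lengths $c$, and identify points at distance zero. By~\eqref{eq:quad}, the first three edges of a simple path from a voter can be replaced by a single edge without increasing its length. So every edge is a shortest path.
\end{proof}

\begin{lemma}[Metric, deterministic, lower bound]\label{lem:det-lb}
Let $1\le k\le n-1$ and $h=\lceil(m-1)/k\rceil$. Every deterministic online rule has metric distortion at least
\[
1+2\min\Bigl\{\frac{n-1}{k},\ \frac{m-1}{k+(n-k)h}\Bigr\}.
\]
\end{lemma}

\begin{proof}
Let $X=\{v_1,\dots,v_k\}$ and $Y=\voters\setminus X$. The voters of $Y$ always prefer later arrivals. Voter $v_i\in X$ ranks the alternatives $a_t$ by increasing value of
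\[
\beta_i(t)=\Bigl\lfloor\frac{t+i-2}{k}\Bigr\rfloor,
\]
and prefers later arrivals when the values are equal. For each $t\ge2$, exactly one $i\in[k]$ has $\beta_i(t)=\beta_i(t-1)+1$, and the others have $\beta_i(t)=\beta_i(t-1)$. So exactly one voter prefers $a_{t-1}$ to $a_t$. Moreover $\beta_i(1)=0$, $\sum_i\beta_i(m)=m-1$, $0\le\beta_i(t)\le h$, and $|\beta_i(t)-\beta_{i'}(t)|\le1$. Run the rule on this profile.

\paragraph{Case 1: the rule declines to switch at some step.}
Let $t$ be the first such step, so that the rule keeps $a_{t-1}$. Replace the alternatives after $a_t$ by padding. The winner is then $a_{t-1}$ or a padding alternative. For $v\in X$, let $c(v,a)=1$ if $a\succeq_v a_t$ and $c(v,a)=3$ otherwise. For $v\in Y$, let $c(v,a_t)=0$ and $c(v,a)=2$ otherwise. These costs agree with the rankings, because $a_t$ is the first choice of every voter of $Y$.

For $a\ne a'$, every voter $v'$ has $c(v',a')+c(v',a)\ge2$, and every voter $v$ has $c(v,a)-c(v,a')\le2$. So~\eqref{eq:quad} holds. We have $\SC(a_t)=k$ and
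\[
\SC(a_{t-1})=1+3(k-1)+2(n-k)=k+2(n-1),
\]
while a padding alternative costs $k+2n$. The distortion is at least $1+2(n-1)/k$.

\paragraph{Case 2: the rule switches at every step.}
The winner is $a_m$. Let $c(v_i,a_t)=1+2\beta_i(t)$ for $v_i\in X$, and let $c(v,a_t)=h$ for $v\in Y$. These costs agree with the rankings.

Inequality~\eqref{eq:quad} is trivial if $v\in Y$. If $v\in X$ and $v'\in Y$, it holds because $c(v,a)-c(v,a')\le2h$. If $v,v'\in X$, it holds because $c(v,a)-c(v',a)\le2$ and all their costs are at least $1$. Finally, $\SC(a_1)=k+(n-k)h$ and $\SC(a_m)=\SC(a_1)+2(m-1)$, which gives the second term of the minimum.
\end{proof}

As $m\to\infty$, that second term tends to $k/(n-k)$. Maximizing over $k$ and using Lemma~\ref{lem:det-ub}, we obtain the exact answer.

\begin{theorem}[Metric, deterministic, adversarial order]\label{thm:det}
Let $n\ge2$. There is a deterministic online rule with metric distortion at most $\Delta_n$ for every $m$. For every $\varepsilon>0$ and all sufficiently large $m$, every deterministic online rule has metric distortion at least $\Delta_n-\varepsilon$.
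\end{theorem}

With $x=k/n$, the minimum in~\eqref{eq:Delta} is at most $\min\{\frac{x}{1-x},\frac1x\}$. The latter expression has its unique maximum $\frac{1+\sqrt5}{2}$ at the irrational point $x=\frac{\sqrt5-1}{2}$. Hence $\Delta_n<2+\sqrt5$ for all $n$, and taking $k/n$ close to this point shows that $\Delta_n\to2+\sqrt5$. Also, $\Delta_n>3$ exactly when some integer $k$ satisfies $n/2<k<n-1$, that is, when $n\ge5$.

\subsection{Randomized Rules}

Random Dictatorship has metric distortion at most $3-2/n$~\cite{AP17}, and it can be run online~\cite{GSS26,FOS26}. It has the property that, for every alternative $z$, the expected number of voters who rank the winner at least as high as $z$ is at least one. We show that no online rule can guarantee more than this.

\begin{lemma}\label{lem:tree}
Let $n\ge2$, $\varepsilon>0$, $\eta=(1+1/\varepsilon)^{-n}$, and $m\ge n^{1+1/\eta}$. For every randomized online rule, there are a profile, an arrival order, and an alternative $z$ such that
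\[
\sum_{v\in\voters}\Pr[W\succeq_v z]\le1+2\varepsilon .
\]
\end{lemma}

\begin{proof}
We define rankings on an infinite tree of potential alternatives and reveal finitely many of its nodes.

\paragraph{The rankings.}
The nodes are the finite strings over $[n]$, and the edge $(y,j)$ joins the node $y$ to its child $yj$. Split the subtree of $y$ into \emph{blocks}: $C_0(y)=\{y\}$, and for $j\in[n]$ the block $C_j(y)$ is the subtree of $yj$. Voter $v_i$ orders these blocks as
\[
C_{i-1}(y)\succ\dots\succ C_1(y)\succ C_0(y)\succ C_n(y)\succ\dots\succ C_i(y).
\]
Two distinct nodes lie in different blocks of their longest common prefix, and they are compared accordingly. This is a lexicographic order, so it is a strict ranking. For $0\le g<j\le n$,
\begin{equation}\label{eq:blocks}
v_i\text{ prefers }C_g(y)\text{ to }C_j(y)\quad\Longleftrightarrow\quad g<i\le j .
\end{equation}
Write $C_{<j}(y)=C_0(y)\cup\dots\cup C_{j-1}(y)$. As $(y,j)$ ranges over the edges of the path from the root to a node $x$, the sets $C_{<j}(y)$ partition the nodes that precede $x$ in depth-first preorder.

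\paragraph{The arrivals.}
At any moment, let $P_j(y)$ be the probability that the rule currently holds a node of $C_{<j}(y)$. Call the edge $(y,j)$ \emph{open} at that moment if
\begin{equation}\label{eq:open}
P_j(y)\ge\eta+\frac1\varepsilon\sum_{i<j}P_i(y),
\end{equation}
where the sum is over $1\le i<j$. Otherwise call it \emph{closed}. Start with a pointer $x$ at the root, and repeat the following.
\begin{enumerate}
\item If all edges on the path from the root to $x$ are open, let $x$ arrive and move the pointer to its first child $x1$.
\item Otherwise, let $(y,j)$ be the closed edge on this path that is nearest to the root. If $j<n$, move the pointer to the child $y(j+1)$ of $y$. If $j=n$, set $z=y$ and stop.
\end{enumerate}
The pointer moves strictly forward in preorder, so no node arrives twice. All proper ancestors of the pointer have arrived. When a node of depth $k$ arrives, the edges on its path give $k$ disjoint sets, each of probability at least $\eta$, so $k\le1/\eta$. Hence the pointer stays in a finite set and the process stops. At most $\sum_{0\le k\le1/\eta}n^k\le m$ nodes arrive.

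At the stopping moment, every node that has arrived either lies in the subtree of $z$ or precedes $z$ in preorder. We bound the contributions of these two parts to $\sum_v\Pr[\text{the held node}\succeq_v z]$.

\paragraph{The subtree of $z$.}
The pointer entered $C_1(z)$ when $z$ arrived, and it ends in $C_n(z)$. Once it leaves a subtree it never returns, and it passes from $C_j(z)$ to a later block of $z$ only when step~2 selects the edge $(z,j)$. So the edges $(z,1),\dots,(z,n)$ were each selected as closed, in this order. Let $R_j$ be the value of $P_j(z)$ when $(z,j)$ was selected. No node of $C_{<j}(z)$ arrives afterwards, so by Observation~\ref{obs:mono} we have $P_j(z)\le R_j$ from then on. The failure of~\eqref{eq:open} therefore gives
\[
R_j<\eta+\frac1\varepsilon\sum_{i<j}R_i .
\]
Thus the partial sums $T_j=R_1+\dots+R_j$ satisfy $T_j\le\eta+(1+1/\varepsilon)T_{j-1}$ with $T_0=0$, and
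\[
T_n\le\eta\varepsilon\bigl((1+1/\varepsilon)^n-1\bigr)\le\varepsilon .
\]
Within the subtree of $z$, the nodes that $v_i$ ranks at least as high as $z$ are exactly those of $C_{<i}(z)$. So this part contributes $\sum_{i=1}^nP_i(z)\le T_n\le\varepsilon$.

\paragraph{The nodes preceding $z$.}
Let $(y,j)$ be an edge on the path from the root to $z$, so that $z\in C_j(y)$. This edge is open at the stopping moment, because $(z,n)$ is the closed edge nearest to the root. By~\eqref{eq:blocks}, the part of $C_{<j}(y)$ that $v_i$ prefers to $z$ is $C_{<i}(y)$ if $i\le j$, and is empty if $i>j$. By~\eqref{eq:open}, the set $C_{<j}(y)$ therefore contributes
\[
\sum_{i\le j}P_i(y)\le(1+\varepsilon)P_j(y).
\]
These sets are disjoint along the path, so together they contribute at most $1+\varepsilon$.

The total at the stopping moment is at most $1+2\varepsilon$. Pad the profile to $m$ alternatives. Every voter ranks the padding below $z$, and the probabilities of the other alternatives do not increase, so the bound holds for the winner.
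\end{proof}

\begin{theorem}[Metric, randomized, adversarial order]\label{thm:rand}
Let $n\ge2$. Random Dictatorship has online metric distortion at most $3-2/n$ for every $m$. For every $\varepsilon>0$ and every $m\ge n^{1+(1+1/\varepsilon)^n}$, every randomized online rule has metric distortion at least $3-(2+4\varepsilon)/n$.
\end{theorem}

\begin{proof}
The upper bound was recalled above. For the lower bound, take the profile and the alternative $z$ from Lemma~\ref{lem:tree}. Let $c(v,a)=1$ if $a\succeq_v z$, and $c(v,a)=3$ otherwise. These costs agree with the rankings, and they satisfy~\eqref{eq:quad} because they lie in $[1,3]$. Then $\SC(z)=n$ and
\[
\E[\SC(W)]=3n-2\sum_v\Pr[W\succeq_v z]\ge3n-2-4\varepsilon .\qedhere
\]
\end{proof}

\section{Conclusion}

We determined the optimal randomized utilitarian distortion of online voting up to a constant factor for all $n$ and $m$. We also determined the optimal metric distortion exactly for every $n$, for both deterministic and randomized rules.

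The metric results concern an unrestricted number of alternatives, and the optimum for a given finite $m$ remains open. For deterministic rules, the bound that is uniform in $n$ is known for $m=3$~\cite{GSS26} and in the limit~\cite{FOS26}. For randomized rules, our construction uses a number of alternatives that is doubly exponential in $n$. How much can be gained over Random Dictatorship when $m$ is polynomial in $n$?

Our utilitarian lower bound relies on control of the arrival order, since each batch is built after the previous one has been handled. Is distortion $O(\sqrt m)$ attainable when the alternatives arrive in uniformly random order?

\end{document}
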